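\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The centered maximal operator has Doob's norm\\ only in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $d\ge2$ and $1<p<\infty$ the $L_p(\R^d)$ norm of the centered
Hardy--Littlewood maximal operator over balls, cubes, or any other symmetric convex body is
strictly greater than $p/(p-1)$, its value on the line. The proof places the jumps of an almost
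extremal martingale at the points of a dense lattice packing. On the line, no such gain is possible
even for vector-valued functions: a weight built from tangent lines gives the sharp constant in the
Fefferman--Stein inequality there.
\end{abstract}

\section{Introduction}\label{S1}
\subsection{Hardy--Littlewood inequality}

Let $K\subset\R^d$ be a convex body symmetric about the origin. Define the averages and the
centered maximal operator associated with $K$ by
\begin{equation*}
A_rf(x)=\frac1{|rK|}\int_{x+rK}f,\qquad M_Kf=\sup_{r>0}A_r|f|.
\end{equation*}
The exponents $p$ and $q$ always lie in $(1,\infty)$, and $p'=p/(p-1)$. We write $\|M_K\|_p$ for
the norm of $M_K$ on $L_p(\R^d)$. The best constant in the Fefferman--Stein inequality~\cite{FS}
\begin{equation}\label{FS}
\Big\|\Big(\sum_i(M_Kf_i)^q\Big)^{\frac1q}\Big\|_{L_p}\le
C\Big\|\Big(\sum_i|f_i|^q\Big)^{\frac1q}\Big\|_{L_p}
\end{equation}
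is denoted by $\|M_K\|_{p,q}$. When $d=1$, we omit the subscript $K$.

The number $\|M_K\|_p$ was long unknown even on the line. Madrid~\cite{Madrid} has recently proved that
\begin{equation}\label{Line}
\|M\|_p=p',\qquad d=1,
\end{equation}
which disproved a conjecture from~\cite{DGS}. Ciccone, Hormozi, Madrid, Niksi\'nski, and
Wr\'obel~\cite{CHMNW} extended the lower bound $p'$ to more general maximal operators. At the other
end of the range of dimensions, Ciccone and Wr\'obel~\cite{CW1} showed that for the Euclidean balls
$B^d$ the norms converge, and
\begin{equation}\label{Limit}
\lim_{d\to\infty}\|M_{B^d}\|_p\le p'.
\end{equation}
So the norm for balls is $p'$ both at $d=1$ and at $d=\infty$. This raises the question whether
it is $p'$ in every dimension. We are not aware of any earlier lower bound for $\|M_K\|_p$ that
exceeds $p'$. We will show that the answer is negative for every $d\ge2$, every $p$, and every $K$.

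\subsection{Estimates for martingales}

The number $p'$ is the sharp constant in Doob's maximal inequality. Thus, the question is whether
a real-variable extremal problem has the same value as a martingale one. A similar question arises in
the paper of Stolyarov, Vasyunin, Zatitskiy, and Zlotnikov~\cite{SVZZ}. They compare martingales
whose square function is bounded with $\mathrm{BMO}$ functions on an interval, and find that the two
problems agree for some data and differ for other data. The comparison rests on a process that moves
along the tangents to a parabola. It creeps forward by small steps, and at each step it jumps back
along the tangent with a small probability and stops. The tangents provide the upper bounds and the
process provides the lower ones, see Lemmas~2.3 and~3.4 in~\cite{SVZZ}.

A martingale of the same creeping type is the classical extremizer for Doob's inequality, and it is
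also the one used in~\cite{Madrid}. Usually the probability $\eta$ of a jump is sent to zero. We keep
it positive and look at the terms of order $\eta$. A positive step lowers the ratio of the norms by
the factor $1-\frac{\eta}{2p}$. In Euclidean space, however, we may choose where the jumps occur.
Suppose they occur near the points of a lattice, and a copy of $K$ centered at one of these points has
the volume of $D$ lattice cells and contains no other point. The average over this copy exceeds the
martingale average by the factor $1+\frac\eta p(1-\frac1D)$. The gain beats the loss when $D>2$.
On the line $D\le2$, whereas in any other dimension there is a lattice with $D>2$.

Tangents also enter our upper bound on the line. We use the curve
$y=x^{1-q'}$. Its tangent at the point $m$, evaluated at $w$, is
\begin{equation}\label{Tangent}
T(m,w)=q'm^{1-q'}-(q'-1)m^{-q'}w.
\end{equation}
If $w$ is a continuous martingale and $m$ is its running maximum, then $T(m,w)$ is one of the local
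martingales of Az\'ema and Yor~\cite{AY}. We will show that enough of this property survives on the
line, where no filtration is available.

\subsection{Our results}

\begin{Th}\label{Main}
For every $d\ge2$ there exists $\gamma_d>0$ such that
\begin{equation}\label{MainBound}
\|M_K\|_p\ge\frac{p+\gamma_d}{p-1}
\end{equation}
for all symmetric convex bodies $K\subset\R^d$ and all $p\in(1,\infty)$. One may replace $\gamma_d$
with $\frac1{500}$ for the planar disc, and with $\frac1{250}$ for the cube of any dimension $d\ge2$.
\end{Th}

We do not find the exact value of $\|M_K\|_p$ for $d\ge2$, and we have not optimized the constants.
Combining the theorem with~\eqref{Line} and~\eqref{Limit}, we obtain the following statement.

\begin{Cor}
For each $p$, the sequence $\|M_{B^d}\|_p$ is not monotone and attains its maximum at some finite
$d\ge2$. The norms for the cubes of dimensions $d\ge2$ are separated from the limit $p'$ of this sequence.
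\end{Cor}

Now let $d=1$. We denote the mean value of $f$ over an interval $I$ by $\av{f}{I}$ and set
\begin{equation*}
M^+f(x)=\sup_{y>x}\av{|f|}{[x,y]},\qquad M^-f(x)=\sup_{y<x}\av{|f|}{[y,x]}.
\end{equation*}
Clearly, $Mf\le\frac12(M^+f+M^-f)$. For a single function, the components of the level sets of $M^+f$
are nested and form a filtration, which explains the upper bound in~\eqref{Line}. For several functions
these intervals overlap arbitrarily, so one might expect a geometric gain in~\eqref{FS} already on the
line. In fact, martingale examples remain extremal.

\begin{Th}\label{Vector}
Let $d=1$. Then
\begin{equation*}
\|M\|_{p,q}=\|M^\pm\|_{p,q}=p'\max\Big(1,\frac{p-1}{q-1}\Big)^{\frac1q}.
\end{equation*}
\end{Th}

The case $p\le q$ follows from~\eqref{Line} by interpolation, and the new case is $p>q$. There the
method of~\cite{FS} gives the larger constant $q'(p/q)^{1/q}$. It uses a weighted inequality with the
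maximal function of the weight on the right hand side. We replace this maximal function with a smaller
quantity. Put
\begin{equation}\label{DefV}
V(m,w)=T(m,w)^{1-q}=m^q\Big(\frac{q-1}{qm-w}\Big)^{q-1},\qquad 0\le w\le m,
\end{equation}
and $V(0,0)=0$. Note that $V(m,w)\le m$.

\begin{Th}\label{Weighted}
If $w$ is a bounded non-negative measurable function on $\R$ and $f\in L_q(\R)$, then
\begin{equation*}
\int_\R(M^+f)^qw\le(q')^q\int_\R|f|^q\,V(M^-w,w).
\end{equation*}
\end{Th}

The proof of sharpness also determines the constant in Stein's inequality~\cite{Stein} for the
conditional expectations $\E_n$ of a filtration.

\begin{Cor}\label{SteinCor}
The least constant $S_{p,q}$ such that
\begin{equation}\label{SteinIneq}
\Big\|\Big(\sum_n|\E_nf_n|^q\Big)^{\frac1q}\Big\|_{L_p}\le
S_{p,q}\Big\|\Big(\sum_n|f_n|^q\Big)^{\frac1q}\Big\|_{L_p}
\end{equation}
for all filtrations and all random variables $f_n$ is $(p/q)^{1/q}(p'/q')^{1/q'}$. In particular,
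$S_{p,2}=\frac{p}{2\sqrt{p-1}}$.
\end{Cor}

For $q=2$ and $p>2$, Doob's inequality gives the bound $\sqrt{p/2}$ in~\eqref{SteinIneq}, and the
order $\sqrt p$ was known to be correct, see~\cite{JX}. Among other sharp results on the line, we
mention the $L_p$ norm of the uncentered maximal operator~\cite{GM} and the weak type constant of the
centered one~\cite{Melas}. Dimension-free upper bounds for balls and cubes are proved in~\cite{SS}
and~\cite{Bourgain2014}, and the introduction of~\cite{CW2} reviews the explicit estimates. A different
link between packing problems and maximal operators, concerning weak type bounds for arbitrary measures,
appears in~\cite{Aldaz}.

Section~\ref{S2} contains the tools for all our lower bounds. Theorem~\ref{Main} is proved in
Section~\ref{S3}. Theorems~\ref{Vector} and~\ref{Weighted} and Corollary~\ref{SteinCor} are proved in
Section~\ref{S4}.

\section{Model operator and the creeping martingale}\label{S2}

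Let $\Lambda\subset\R^d$ be a lattice of full rank and let $\T=\R^d/\Lambda$ carry the Haar probability
measure. Functions on $\T$ are identified with $\Lambda$-periodic functions on $\R^d$. For a bounded
Borel function $F(t_1,\ldots,t_N)$ on $\T^N$, let $\E_nF$ be its integral over $t_{n+1},\ldots,t_N$.
Let $A_r^n$ be the operator $A_r$ acting in the variable $t_n$. The model operator is
\begin{equation*}
\MM F=\max_{1\le n\le N}\ \sup_{r>0}|A_r^n\E_nF|.
\end{equation*}
Letting $r\to0$ and $r\to\infty$, we see that it dominates Doob's maximal function:
\begin{equation}\label{Dominates}
\MM F\ge\max_{0\le n\le N}|\E_nF|\quad\text{almost everywhere.}
\end{equation}
The next lemma uses the standard lacunary substitution, see~\cite{Bourgain1983}. Separated scales are
used in~\cite{Madrid} to recover the right hand side of~\eqref{Dominates}. For our purposes, it is
essential to retain the averages $A_r^n$ as well.

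\begin{Le}\label{Transference}
For any finite family of bounded Borel functions $F_i$ on $\T^N$,
\begin{equation*}
\big\|\{\MM F_i\}_i\big\|_{L_p(\ell_q)}\le\|M_K\|_{p,q}\big\|\{F_i\}_i\big\|_{L_p(\ell_q)}.
\end{equation*}
For a single function, the same holds with the constant $\|M_K\|_p$.
\end{Le}

\begin{proof}
The averages depend on $r$ continuously. By monotone convergence, we may therefore restrict $r$ in the
definition of $\MM$ to a finite set. Then both sides are continuous with respect to $F_i\in L_p$, and we
may assume that the $F_i$ are trigonometric polynomials.

If only finitely many radii are used, then~\eqref{FS} holds for bounded functions on $\T$ with the same
constant. To see this, multiply the periodic functions by the characteristic function of a large ball.
Inside the ball, the averages change only in a boundary layer of fixed width. It remains to
apply~\eqref{FS}, normalize by the volume, and let the ball grow.

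For a positive integer $R$, define $\pi_R\colon\T\to\T^N$ by $\pi_R(x)=(Rx,R^2x,\ldots,R^Nx)$.
Consider a character of $\T^N$ with frequencies $\xi_1,\ldots,\xi_N$ in the dual lattice. Its
composition with $\pi_R$ has the frequency $\sum_jR^j\xi_j$, which is non-zero for large $R$ unless all
$\xi_j$ vanish. Hence
\begin{equation}\label{Equidistribution}
\int_\T G\circ\pi_R\to\int_{\T^N}G,\qquad R\to\infty,
\end{equation}
for every continuous $G$. Let $\phi=\chi_K/|K|$. The operator $A_{rR^{-n}}$ multiplies the same
composition by $\hat\phi(r\sum_jR^{j-n}\xi_j)$. This number tends to $\hat\phi(r\xi_n)$ if $\xi_j=0$ for
all $j>n$. Otherwise it tends to zero by the Riemann--Lebesgue lemma. The limit is exactly the symbol of
$A_r^n\E_n$, so
\begin{equation*}
A_{rR^{-n}}(F_i\circ\pi_R)-(A_r^n\E_nF_i)\circ\pi_R\to0\quad\text{uniformly.}
\end{equation*}
We apply the inequality on $\T$ to the functions $F_i\circ\pi_R$ and the radii $rR^{-n}$, and pass to
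the limit with the help of~\eqref{Equidistribution}. The argument does not change the number of
functions, which gives the second assertion.
\end{proof}

We turn to the creeping martingale. Let $H\subset\T$ be a Borel set of measure $\eta\in(0,1)$. Put
\begin{equation}\label{Parameters}
\lambda=(1-\eta)^{-\frac1p},\qquad\theta=\frac{(1-\eta)^{\frac1p}-(1-\eta)}{\eta}>0.
\end{equation}
All non-constant terms in the binomial series of $(1-\eta)^{1/p}$ are negative. Keeping the first two
of them, we get
\begin{equation}\label{ThetaBound}
\theta\le\frac1{p'}\Big(1-\frac{\eta}{2p}\Big).
\end{equation}
Let $\tau$ be the first index $n$ with $t_n\in H$, and let $\tau=\infty$ if there is none. Define
\begin{equation}\label{Creeping}
F=\begin{cases}\theta\lambda^\tau,&\tau\le N;\\ \lambda^N,&\tau>N.\end{cases}
\end{equation}
Since $\eta\theta+1-\eta=\lambda^{-1}$, backward induction shows that $\E_nF=\lambda^n$ on $\{\tau>n\}$.
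Therefore,
\begin{equation}\label{OneStep}
\E_nF=\lambda^n\big(1-(1-\theta)\chi_H(t_n)\big)\quad\text{on }\{\tau\ge n\},\qquad1\le n\le N.
\end{equation}
The choice of $\lambda$ makes all the steps contribute equally to the $p$-th moment:
\begin{equation}\label{Moments}
\lambda^{np}P(\tau=n)=\frac{\eta}{1-\eta},\quad1\le n\le N;\qquad
\E F^p=\frac{N\eta\,\theta^p}{1-\eta}+1.
\end{equation}

\section{Case $d\ge2$ and lattice packings}\label{S3}
\subsection{Sets that look thin from their own points}

\begin{Le}\label{Holes}
Let $H\subset\T$ be a Borel set of measure $\eta\in(0,1)$. Assume there are $r>0$ and $\rho\in(0,1)$ such
that $A_r\chi_H(x)\le\rho$ for all $x\in H$. Then, for every $p$,
\begin{equation}\label{Gamma}
\|M_K\|_p\ge\frac{p+\gamma}{p-1},\qquad\text{where}\quad\gamma=\frac{(1-\rho)\eta}{2}-\rho.
\end{equation}
\end{Le}

\begin{proof}
Let $F$ be given by~\eqref{Creeping}. The event $\{\tau\ge n\}$ depends on $t_1,\ldots,t_{n-1}$ only, so we
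may apply $A_r^n$ to~\eqref{OneStep}. On $\{\tau=n\}$ we have $t_n\in H$, and hence
\begin{equation*}
\MM F\ge A_r^n\E_nF\ge\lambda^n\big(1-(1-\theta)\rho\big).
\end{equation*}
By~\eqref{Moments} and Lemma~\ref{Transference},
\begin{equation*}
\frac{N\eta}{1-\eta}\big(1-(1-\theta)\rho\big)^p\le
\|M_K\|_p^p\Big(\frac{N\eta\,\theta^p}{1-\eta}+1\Big).
\end{equation*}
Inequality~\eqref{ThetaBound} gives $\theta^{-1}\ge p'(1+\frac\eta{2p})=\frac{p+\eta/2}{p-1}$. Letting
$N\to\infty$, we conclude that
\begin{equation*}
\|M_K\|_p\ge\rho+\frac{1-\rho}{\theta}\ge\rho+(1-\rho)\frac{p+\eta/2}{p-1}=\frac{p+\gamma}{p-1}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

We call a lattice $\Lambda$ admissible if none of its non-zero points lies in the interior of $K$.
Equivalently, the translates of $\frac12K$ by $\Lambda$ form a packing. We rely on the following
classical result, in which $\zeta$ is the Riemann zeta function.

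\begin{Th}[Minkowski--Hlawka, see~\cite{Hlawka}]\label{MH}
Let $K\subset\R^d$ be a symmetric convex body, $d\ge2$. For any positive $D<2\zeta(d)$ there exists an
admissible lattice $\Lambda$ such that $|K|=D\det\Lambda$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\Lambda$ be admissible, let $D=|K|/\det\Lambda$, and let $0<\delta<\frac13$. Set
\begin{equation*}
H=\Lambda+\delta K,\qquad r=1-2\delta.
\end{equation*}
The translates of $\delta K$ that make up $H$ are disjoint. If $x\in\delta K$, then
$x+rK\subset(1-\delta)K$. The interior of the latter body does not meet $v+\delta K$ for
$v\in\Lambda\setminus\{0\}$, because otherwise $v$ would be an interior point of $K$. Thus,
$|(x+rK)\cap H|\le|\delta K|$. By periodicity, this is true for every $x\in H$. So Lemma~\ref{Holes}
applies with
\begin{equation}\label{EtaRho}
\eta=D\delta^d,\qquad\rho=\Big(\frac{\delta}{1-2\delta}\Big)^d.
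\end{equation}
The corresponding number $\gamma$ depends only on $d$, $D$, and $\delta$, and
\begin{equation}\label{Threshold}
\lim_{\delta\to0}\frac{\gamma}{\delta^d}=\frac D2-1.
\end{equation}
Theorem~\ref{MH} allows us to take $D=1+\zeta(d)>2$ for every $K$. A sufficiently small $\delta=\delta(d)$
then gives $\gamma>0$, and~\eqref{MainBound} is proved.

To get the numerical values, let $d=2$ and $\delta=\frac1{10}$, so that $\rho=\frac1{64}$. For the unit
disc, the hexagonal lattice with minimal distance one has $D=2\pi/\sqrt3>3.6$. Hence
\begin{equation*}
\gamma>\frac{63}{64}\cdot0.018-\frac1{64}>\frac1{500}.
\end{equation*}
For $K=[-1,1]^2$ and $\Lambda=\Z^2$ we have $D=4$ and
\begin{equation*}
\gamma=\frac{63}{64}\cdot0.02-\frac1{64}>\frac1{250}.
\end{equation*}
For $K=[-1,1]^d$ we take $\Lambda=\Z^d$ and the product of the planar set $H$ with $\R^{d-2}$. This
changes neither $\eta$ nor $\rho$.
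\end{proof}

\begin{Rem}
On the line, the best admissible lattice has $D=2$, and the limit in~\eqref{Threshold} is zero. In this
sense, equality~\eqref{Line} is a borderline case.
\end{Rem}

\section{Case $d=1$ and sharp vector-valued estimates}\label{S4}

We first prove Theorem~\ref{Weighted}, then derive the upper bound in Theorem~\ref{Vector} from it, and
finally construct the examples. We will use the rising sun lemma of Riesz~\cite{Riesz} in the following
form. Let $f\ge0$ be bounded and compactly supported, and let $\ell>0$. Then the set $\{M^+f>\ell\}$ is
open and bounded, and each of its components $(a,b)$ satisfies
\begin{equation}\label{Sun}
\av{f}{[a,b]}=\ell,\qquad\av{f}{[s,b]}>\ell\quad\text{for }s\in(a,b).
\end{equation}
Integration with respect to $\ell$ gives the classical identity
\begin{equation}\label{Riesz}
\int_\R(M^\pm f)^r=r'\int_\R f\,(M^\pm f)^{r-1},\qquad1<r<\infty.
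\end{equation}

\subsection{Motion along the tangents}

In this subsection, $w$ is bounded, $w\ge\eps>0$, and $m=M^-w$. The function $m$ is lower
semicontinuous, so it attains its minimum on each segment. Also $w\le m$ almost everywhere. The lemma
below is our substitute for the martingale property of $T(m,w)$.

\begin{Le}\label{TangentLemma}
Let $x<y$ and let $k(s)=\min_{[s,y]}m$. Then
\begin{equation*}
\int_x^yT(m,w)\le\int_x^yT(k,w).
\end{equation*}
\end{Le}

\begin{proof}
Differentiating~\eqref{Tangent} in the first variable, we obtain
\begin{equation*}
T(m,w)-T(k,w)=q'(q'-1)\int_0^\infty\mu^{-q'-1}(w-\mu)\chi_{\{k\le\mu<m\}}\,d\mu.
\end{equation*}
So it suffices to show that, for a fixed $\mu$, the integral of $w-\mu$ over the set
$\{s\in(x,y)\mid k(s)\le\mu<m(s)\}$ is non-positive. If $m>\mu$ on $[x,y]$, this set is empty.
Otherwise, let $z$ be the last point of $[x,y]$ with $m(z)\le\mu$. Then our set is the open set
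$(x,z)\cap\{m>\mu\}$. Each of its components $(a,b)$ satisfies $m(b)\le\mu$, and hence
$\av{w}{[a,b]}\le\mu$ by the definition of $m$.
\end{proof}

\subsection{Verification of the weighted inequality}

\begin{proof}[Proof of Theorem~\ref{Weighted}]
Assume first that $w\ge\eps>0$ and that $f$ is a non-negative compactly supported step function. Put
$m=M^-w$ and $\sigma=T(m,w)$, so that $\sigma>0$ almost everywhere. Fix a finite set of positive levels
$\ell$. By~\eqref{Sun}, the right endpoint of a component of $G_\ell=\{M^+f>\ell\}$ is a point of
discontinuity of $f$. Thus, there are finitely many components.

Let $G$ be the union of the sets $G_\ell$. For $s\in G$, let $L(s)$ be the largest level $\ell$ such that
$s\in G_\ell$. Let $b(s)$ be the right endpoint of the component of $G_{L(s)}$ that contains $s$. Define
\begin{equation*}
\kappa(s)=\min_{[s,b(s)]}m,\qquad\Phi(s)=L(s)^{q-1}\kappa(s),\qquad s\in G.
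\end{equation*}
If $s\le s_1<b(s)$, then $L(s_1)\ge L(s)$ and $b(s_1)\le b(s)$, because the sets $G_\ell$ are nested.
Consequently,
\begin{equation}\label{Monotone}
\Phi\ge\Phi(s)\quad\text{on }[s,b(s)).
\end{equation}
The set $G$ splits into finitely many intervals on which $L$ and $b$ are constant and $\Phi$ does not
decrease. So, for any $t>0$, the set $\{\Phi>t\}$ has finitely many components.

Let $J$ be one of them, let $y$ be its right endpoint, and let $k(s)=\min_{[s,y]}m$.
By~\eqref{Monotone}, $b(s)\le y$ for $s\in J$. In particular, $y\notin J$ and
\begin{equation}\label{kkappa}
k\le\kappa\quad\text{on }J.
\end{equation}
Pick $x_0\in J$ and set $x_{j+1}=b(x_j)$ as long as $x_j<y$. Since $x_{j+1}\notin G_{L(x_j)}$, the levels
$L(x_j)$ strictly decrease, and we reach $y$ in finitely many steps. For $s\in[x_j,x_{j+1})$ we have
\begin{equation*}
k(s)\ge\min_{i\ge j}\kappa(x_i)\ge\min_{i\ge j}\,tL(x_i)^{1-q}=tL(x_j)^{1-q},
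\end{equation*}
where $i$ runs over the indices with $x_i<y$. Together with~\eqref{Sun}, this yields
$(t/k(s))^{q'-1}\le L(x_j)\le\av{f}{[x_j,x_{j+1}]}$. Therefore,
\begin{equation}\label{Chain}
\int_{x_0}^y\Big(\frac tk\Big)^{q'-1}\le\int_{x_0}^yf.
\end{equation}
We apply Lemma~\ref{TangentLemma}, and then~\eqref{Tangent}, \eqref{kkappa}, and~\eqref{Chain}:
\begin{equation*}
t^{q'-1}\int_{x_0}^y\sigma\le t^{q'-1}\int_{x_0}^yT(k,w)\le
q'\int_{x_0}^yf-(q'-1)t^{q'-1}\int_{x_0}^y\kappa^{-q'}w.
\end{equation*}
Let $x_0$ tend to the left endpoint of $J$ and sum over the components. We arrive at
\begin{equation*}
t^{q'-1}\int_{\{\Phi>t\}}\big(\sigma+(q'-1)\kappa^{-q'}w\big)\le q'\int_{\{\Phi>t\}}f.
\end{equation*}
Now we integrate over $t>0$, use the identity $\Phi^{q'}\kappa^{-q'}=L^q$, and apply Young's inequality:
\begin{equation*}
\frac1{q'}\int_G\Phi^{q'}\sigma+\frac1q\int_GL^qw\le\int_Gq'f\,\Phi\le
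\frac1{q'}\int_G\Phi^{q'}\sigma+\frac1q\int_G(q'f)^q\sigma^{1-q}.
\end{equation*}
All the integrals are finite, so $\int_GL^qw\le(q')^q\int f^qV(m,w)$. As the set of levels increases to
the set of positive rationals, $L\chi_G$ increases to $M^+f$. This proves the theorem under our additional
assumptions.

Both weights are bounded, so the inequality extends to all $f\in L_q$ by density. For a general $w$, we
apply it to $w+\eps$, note that $M^-(w+\eps)=M^-w+\eps$, and use dominated convergence as $\eps\to0$.
\end{proof}

\subsection{Computation of the constant}

For $p>q$, we set
\begin{equation}\label{Constants}
r=\frac{p}{p-q},\qquad c=\frac pq\Big(\frac{p'}{q'}\Big)^{q-1}=\frac{p-1}{q-1}\Big(\frac{p'}{q'}\Big)^q.
\end{equation}

\begin{Le}\label{NormOfV}
If $w\ge0$ is bounded and compactly supported, then $\|V(M^-w,w)\|_{L_r}\le c\|w\|_{L_r}$.
\end{Le}

\begin{proof}
Let $m=M^-w$. On the set $\{m>0\}$, write $w=\frac qp(1+u)m$. Then $-1\le u\le\frac1{r-1}$ almost
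everywhere. Formula~\eqref{DefV} becomes
\begin{equation*}
V(m,w)=\frac{cq}{p}\,m\,z^{1-q},\qquad\text{where}\quad z=1-\frac u{p-1}>0.
\end{equation*}
We claim that
\begin{equation}\label{Pointwise}
z^{r(1-q)}+p'u\le(1+u)^r,\qquad-1\le u\le\frac1{r-1}.
\end{equation}
Indeed, the ratio of the left hand side to the right hand side equals one at $u=0$, and its derivative is
\begin{equation*}
p'(1+u)^{-r-1}\big(1-(r-1)u\big)\big(1-z^{r(1-q)-1}\big).
\end{equation*}
This expression is positive for $-1<u<0$ and negative for $0<u<\frac1{r-1}$, which proves the claim.
Multiplying~\eqref{Pointwise} by $(cqm/p)^r$ and using $r'=p/q$, we get
\begin{equation*}
V(m,w)^r+p'\Big(\frac{cq}p\Big)^r\big(r'wm^{r-1}-m^r\big)\le c^rw^r.
\end{equation*}
This also holds almost everywhere on $\{m=0\}$. The second summand has zero integral by~\eqref{Riesz}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Vector}]
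We have $\|M\|_{p,q}\le\|M^+\|_{p,q}=\|M^-\|_{p,q}$. By monotone convergence, it suffices to consider
finitely many bounded compactly supported functions $f_i$. Let $p>q$. For $w$ as in
Lemma~\ref{NormOfV}, Theorem~\ref{Weighted} and H\"older's inequality give
\begin{equation*}
\int\sum_i(M^+f_i)^qw\le(q')^q\int\sum_i|f_i|^q\,V(M^-w,w)\le
(q')^qc\,\Big\|\sum_i|f_i|^q\Big\|_{L_{p/q}}\|w\|_{L_r}.
\end{equation*}
By duality,
\begin{equation}\label{Upper}
\|M^+\|_{p,q}\le q'c^{\frac1q}=p'\Big(\frac{p-1}{q-1}\Big)^{\frac1q}.
\end{equation}
Let $p\le q$. By~\eqref{Riesz}, $M^+$ has norm at most $p'$ on $L_p$, and hence on $L_p(\ell_p)$ and on
$L_p(\ell_\infty)$. We linearize the suprema and apply complex interpolation to get the same bound on
$L_p(\ell_q)$.
\end{proof}

\subsection{Sharpness}

From now on, $\T=\R/\Z$. When computing $S_{p,q}$, it suffices to consider finite filtrations, by the usual
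approximation. Any such filtration can be modeled on $\T^N$ by letting $t_n$ select a child of the current
atom. So $S_{p,q}$ is the best constant in~\eqref{SteinIneq} for bounded functions on the spaces $\T^N$ and
the operators $\E_n$ of Section~\ref{S2}. The next lemma is a product construction, similar in spirit to
the one Qiu~\cite{Qiu} used for iterated $L_p(L_q)$ spaces.

\begin{Le}\label{Product}
We have $\|M\|_{p,q}\ge q'S_{p,q}$.
\end{Le}

\begin{proof}
Let $B\ge2$ and $Q$ be positive integers. Let $g$ be the function~\eqref{Creeping} on $\T^Q$ constructed
from $H=[0,\frac1B)$, with $q$ in place of $p$, and let $g^*=\max_{0\le j\le Q}\E_jg$. On $\{\tau\le Q\}$
we have $g^*\ge\lambda^{\tau-1}=g/(\lambda\theta)$. By~\eqref{ThetaBound} and~\eqref{Moments},
\begin{equation}\label{DoobSharp}
\liminf_{Q\to\infty}\frac{\|g^*\|_{L_q}}{\|g\|_{L_q}}\ge q'\Big(1-\frac1B\Big)^{\frac1q}.
\end{equation}

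Take bounded functions $f_0,\ldots,f_N$ of $t\in\T^N$. We introduce new variables $u_0,\ldots,u_N\in\T^Q$
and order all the variables as $u_0,t_1,u_1,\ldots,t_N,u_N$. Put
\begin{equation*}
F_{n,v}=B^{-Q/q}f_n(t)\,g(u_n+v),\qquad0\le n\le N,\quad v\in\big(\tfrac1B\Z/\Z\big)^Q.
\end{equation*}
Integration over all the variables that follow the first $j$ coordinates of $u_n$, where $0\le j\le Q$,
turns $F_{n,v}$ into $B^{-Q/q}(\E_nf_n)(t)\,(\E_jg)(u_n+v)$. The functions $g$ and $g^*$ are constant on the
cells of the grid with step $\frac1B$, and $u_n+v$ visits every cell once as $v$ varies. Hence,
by~\eqref{Dominates},
\begin{equation*}
\sum_v|F_{n,v}|^q=\|g\|_{L_q}^q|f_n|^q,\qquad\sum_v(\MM F_{n,v})^q\ge\|g^*\|_{L_q}^q|\E_nf_n|^q.
\end{equation*}
Lemma~\ref{Transference} now gives $\|g^*\|_{L_q}S_{p,q}\le\|g\|_{L_q}\|M\|_{p,q}$. It remains to
use~\eqref{DoobSharp} and let $B\to\infty$.
\end{proof}

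\begin{Le}\label{SteinLower}
If $p>q$, then $S_{p,q}^q\ge c$, where $c$ is defined in~\eqref{Constants}.
\end{Le}

\begin{proof}
Let $H\subset\T$ have measure $1-a$, $0<a<1$. We work on the infinite product of circles and put
$\nu=\tau-1$. Then $P(\nu=j)=(1-a)a^j$, and the event $\{\nu\ge n\}$ depends on $t_1,\ldots,t_n$ only. Let
$\beta=\frac{p-q}{p(q-1)}$ and $\alpha=\frac qp(1+p\beta)$. Consider the functions
\begin{equation*}
f_n=a^{-\frac np+\beta(\nu-n)}\chi_{\{\nu\ge n\}},\qquad
\E_nf_n=\frac{1-a}{1-a^{1+\beta}}\,a^{-\frac np}\chi_{\{\nu\ge n\}},\qquad0\le n\le N.
\end{equation*}
Summing geometric progressions, we obtain
\begin{gather*}
\sum_nf_n^q\le a^{-\frac{q\nu}p}\,\frac{a^{\alpha\max(\nu-N,0)}}{1-a^\alpha},\\
\sum_n(\E_nf_n)^q=a^{-\frac{q\nu}p}\Big(\frac{1-a}{1-a^{1+\beta}}\Big)^q\,
\frac{1-a^{(\nu+1)q/p}}{1-a^{q/p}}\quad\text{on }\{\nu\le N\}.
\end{gather*}
We raise these sums to the power $p/q$ and take expectations. The factor $a^{-\nu}$ cancels the geometric
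decay of the probabilities. After dividing by $N$ and letting $N\to\infty$, we deduce
from~\eqref{SteinIneq} that
\begin{equation*}
S_{p,q}^q\ge\Big(\frac{1-a}{1-a^{1+\beta}}\Big)^q\frac{1-a^\alpha}{1-a^{q/p}}.
\end{equation*}
As $a\to1$, the right hand side tends to $(1+p\beta)(1+\beta)^{-q}$. This equals $c$, because
$1+p\beta=\frac{p-1}{q-1}$ and $1+\beta=q'/p'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Vector} and proof of Corollary~\ref{SteinCor}]
Let $p>q$. By the last two lemmas and~\eqref{Upper},
\begin{equation*}
q'c^{\frac1q}\le q'S_{p,q}\le\|M\|_{p,q}\le\|M^\pm\|_{p,q}\le q'c^{\frac1q}.
\end{equation*}
So equality holds throughout, and both statements follow in this case. For $p\le q$, the lower bound in
Theorem~\ref{Vector} is a consequence of~\eqref{Line}. Finally, $S_{p,p}=1$, and $S_{p,q}=S_{p',q'}$ since
conditional expectations are self-adjoint. The expression in Corollary~\ref{SteinCor} has the same two
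properties, which settles the case $p\le q$.
\end{proof}

\end{document}
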